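\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,a4wide,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\lin}{\mbox{\textsc{lin}}}
\newcommand{\sm}{\mbox{\textsc{sm}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gc}{{\sc GCBP}}

\begin{document}

\title{Bin covering and bin packing with general cost structures:\\
logarithmic error and the optimal oblivious ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{abstract}
Starting from the work of Epstein and Levin, we study problems in which the
value of a bin depends on its contents. When this value is a bounded
non-decreasing function of the total size of the items, we give a
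deterministic polynomial time algorithm with an additive error of
$O(\log \opt)$, for both minimization and maximization. In particular, for
classic {\sc bin covering} the algorithm covers $\opt-O(\log\opt)$ bins,
whereas the error of earlier algorithms is a fixed power of \opt. When the
cost of a bin is a non-decreasing concave function of the number of its
items, we give an algorithm that never reads the function, and has an
asymptotic approximation ratio of $\frac43$ for all such functions at once.
This improves the ratio $\frac32$ of Epstein and Levin, and matches the
lower bound stated by Anily, Bramel and Simchi-Levi in 1994.
\end{abstract}

\section{Introduction}

In classic bin packing, items with sizes in $(0,1]$ are to be partitioned
into as few sets as possible, each of total size at most 1. In its classic
counterpart, {\sc bin covering} \cite{AJKL}, the goal is to form as many
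disjoint sets as possible, each of total size at least 1. Both problems give
all bins the same value. In applications, the price of a shipment, or the
revenue from a package, often depends on its weight or on the number of
objects in it. We consider both kinds of dependence.

The input contains a set of items $I=\{1,\ldots,n\}$ with rational sizes
$1\ge s_1\ge\cdots\ge s_n$. The {\it load} of a set $B$ is
$s(B)=\sum_{i\in B}s_i$. In the {\it load model} the sizes are positive, and
we are given a list of bin types. Type $t$ has a threshold $d_t>0$ and a
value $p_t\in(0,1]$, and may be used any number of times. A bin is a pair
$(B,t)$ with $B\subseteq I$. In the {\it covering version}, a bin is feasible
if $s(B)\ge d_t$, and we look for disjoint feasible bins of maximum total
value. In the {\it packing version}, a bin is feasible if $s(B)\le d_t$, every
item fits into some type, and we look for a partition of $I$ into feasible
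bins of minimum total value. A single type with $d_t=p_t=1$ gives the two
classic problems. As explained in Section~\ref{prelim}, the model captures
every non-decreasing function of the load with values in $[0,1]$, including
the concave costs of Li and Chen \cite{LC}.

The second model is {\sc bin packing with general cost structures} (\gc),
due to Anily, Bramel and Simchi-Levi \cite{ABSL}. Bins have capacity 1,
sizes may be zero, and a bin containing $j$ items costs $f(j)$. The function
$f$ must be {\it valid}, that is, non-decreasing and concave, with $f(0)=0$
and $f(1)=1$. An algorithm is {\it oblivious} if its output does not depend
on $f$.

We write \opt\ for the optimal value. The asymptotic approximation ratio of
a minimization algorithm is the infimum of the numbers $R$ for which its
cost is always at most $R\cdot\opt+O(1)$. An asymptotic approximation scheme
(APTAS) finds, for any $\varepsilon>0$, a solution whose error is at most
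$\varepsilon\cdot\opt$ plus a function of $\varepsilon$. It is an AFPTAS if
its running time is polynomial in $\frac1\varepsilon$ as well as in the
input size.

For classic bin packing, much more than an AFPTAS is known. Karmarkar and
Karp \cite{KK} achieved an additive error of $O(\log^2\opt)$, and Hoberg and
Rothvoss \cite{HR} achieved $O(\log\opt)$. Unless $P=NP$, the error cannot
be constant \cite{OAI}, or even $o(\log^*\opt)$ \cite{DA}. For the packing
version of the load model, Epstein and Levin gave an APTAS \cite{EL08} and an
AFPTAS \cite{EL17}. Eisenbrand, Kakimura, Rothvoss and Sanit\`a \cite{EKRS}
proved additive bounds that are polylogarithmic in $n$ for a wide class of
packing variants in which a bin costs at most 1.

Much less is known for bin covering. Csirik, Johnson and Kenyon \cite{CJK}
found an APTAS, and Jansen and Solis-Oba \cite{JS} found an AFPTAS. With a
suitable choice of $\varepsilon$, the latter has an error of $O(\opt^{2/3})$
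(see \cite{HSS}). Hellwig and Souza \cite{HS} extended the AFPTAS to bin
types whose values equal their thresholds. To the best of our knowledge, no
polylogarithmic error was known, even for a single type.

For \gc, Epstein and Levin \cite{EL} designed an AFPTAS, and Jaykrishnan and
Levin \cite{JL} gave an APTAS that does not need concavity. These schemes use
$f$. As for oblivious algorithms, Anily et al.\ \cite{ABSL} showed that Next
Fit Increasing has an asymptotic approximation ratio of about $1.691$, and
stated a lower bound of $\frac43$ for every oblivious algorithm. The
algorithm {\sc MatchHalf} of \cite{EL} reduced the upper bound to $\frac32$.

Our main result, Theorem~\ref{main}, is a deterministic polynomial time
algorithm for both versions of the load model, with an additive error of
$O(\log(\opt+2))$. Thus the best known guarantee for classic bin packing
holds for bin covering too, and it holds for arbitrary bin types. We do not
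improve that guarantee for classic bin packing itself. Our second result,
Theorem~\ref{oblivious}, is an oblivious polynomial time algorithm for \gc\
whose cost is at most $\frac43\opt+o(\opt)$ for every valid function. This
determines the best possible oblivious ratio.

The main algorithm writes each bin of a fractional solution as a path
through its partial loads, as in the arc flow formulation of Val\'erio de
Carvalho \cite{VdC}. It rounds the arcs, and then joins them into new paths.
An arc is described by three numbers, so the rounding is a discrepancy
problem for three permutations, to which the method of Bohus \cite{Boh}
applies. The link between such problems and bins with three items is due to
Eisenbrand, P\'alv\"olgyi and Rothvoss \cite{EPR}. The closest work to ours
is that of Doron-Arad \cite{DA}, who used paths of partial loads to reduce
classic bin packing to three items per bin. That reduction removes the small
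items and inserts them at the end, which is not possible in bin covering. We
instead let the arcs carry the small items as a divisible volume, and repair
the resulting errors with a reserve of larger items. Defining small items by
rank and keeping a reserve goes back to \cite{CJK}. Here the entire reserve
costs the value of one bin.

In Section~\ref{prelim} we give examples of the difficulties and collect
some tools. The oblivious algorithm is presented in Section~\ref{secobl}, and
the main result is proved in Section~\ref{secmain}. These two sections can be
read independently.

\section{Preliminaries}
\label{prelim}

Algorithms for bin packing rely on the fact that discarded items of total
size $V$ can be packed into $2V+1$ additional bins. Bin covering has no such
property. With $N$ items of size $1-\delta$ and $N$ items of size $\delta$ we
can cover $N$ bins. If the items of size $\delta$ are discarded, then at
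least half of the optimum is lost, however small $N\delta$ is. We will
therefore have to bound the {\it number} of missing items, even when a single
bin contains very many items.

The next example shows what limits an oblivious algorithm. Let
$f_k(j)=\min\{j,k\}$, and let $\opt_k$ be the optimal cost for $f_k$. Thus
$\opt_1$ is the minimum number of bins. We include a proof of the following
bound for completeness.

\begin{lemma}[\cite{ABSL}]\label{lower}
No oblivious algorithm has an asymptotic approximation ratio of at most
$R<\frac43$ for all valid functions, regardless of its running time.
\end{lemma}
\begin{proof}
Take $N$ items of size $\frac12+\frac1{2K}$ and $N(K-1)$ items of size
$\frac1{2K}$, where $2K$ divides $N$. Then $\opt_1=N$, and separating the
two sizes gives $\opt_K\le N(K+1)/2$. Consider a packing with $N+q$ bins.
Each of the $N$ bins with a larger item has at most $K$ items, and each of
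the other $q$ bins has at most $2K$ items. The cost for $f_K$ is therefore at
least $NK-qK$. Letting $N$ grow, a ratio of $R$ for both $f_1$ and $f_K$
implies $K(2-R)\le R(K+1)/2$. Hence $R\ge\frac{4K}{3K+1}$ for every $K$.
\end{proof}

As observed in \cite{ABSL}, the functions $f_k$ also suffice for upper
bounds. We write $f(\mathcal A)$ for the cost of a packing $\mathcal A$.

\begin{lemma}\label{reduce}
If $f_k(\mathcal A)\le R\cdot\opt_k+c$ for all $k\ge1$, then
$f(\mathcal A)\le R\cdot\opt+c$ for every valid $f$.
\end{lemma}
\begin{proof}
Let $\delta_k=f(k)-f(k-1)$ for $1\le k\le n$, let $\delta_{n+1}=0$, and let
$\alpha_k=\delta_k-\delta_{k+1}\ge0$. Then $f=\sum_k\alpha_kf_k$ and
$\sum_k\alpha_k=1$. The claim follows from $\opt\ge\sum_k\alpha_k\opt_k$.
\end{proof}

An item is {\it large} if its size exceeds $\frac12$, and {\it medium} if its
size is in $(\frac13,\frac12]$. Let $\ell(J)$ be the number of large items in
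a set $J$, and let $U_k(J)=\sum_{i\in J}\min\{1,ks_i\}$.

\begin{lemma}\label{bounds}
We have $\opt_k\ge U_k(I)$ for all $k$, and $\opt_2\ge2\opt_1-\ell(I)-1$.
\end{lemma}
\begin{proof}
Every bin $B$ satisfies $U_k(B)\le\min\{|B|,k\}$, which gives the first
bound. For the second, merging two bins that each hold one non-large item
does not change the cost for $f_2$. So some optimal packing for $f_2$ has at
most $\ell(I)+1$ bins of cost 1, and all its other bins cost 2.
\end{proof}

A {\it pattern} is a multiset of items of total size at most 1. A {\it
fractional packing} $x$ of a set $J$ assigns non-negative weights to patterns
of items of $J$, so that every item appears with total weight 1, counting
multiplicities. We let $f_k(x)=\sum_Px_Pf_k(|P|)$, and we denote the minimum
total weight of a fractional packing of $J$ by $\lin(J)$.

\begin{theorem}[Karmarkar and Karp \cite{KK}; see Section 4.6 of \cite{WS}]
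\label{kk}
A set $J$ of items can be packed in polynomial time into
$\lin(J)+O(\log^2(\lin(J)+2))$ unit bins.
\end{theorem}

Both of our algorithms divide the items among several parts of a fractional
solution. Let $[i]=\{1,\ldots,i\}$, and for a vector $a$ let
$a[i]=a_1+\cdots+a_i$. A set $J\subseteq I$ {\it follows} a vector
$a\in[0,1]^n$ if $a_i>0$ for all $i\in J$, and
$$\bigl|\,|J\cap[i]|-a[i]\,\bigr|<1\qquad\mbox{for all } i.$$
The next lemma is a standard form of chairman assignment \cite{Tij}.

\begin{lemma}\label{split}
Let $a^1,\ldots,a^L\in[0,1]^n$ be rational vectors whose sum is
$(1,\ldots,1)$. A partition $J_1,\ldots,J_L$ of $I$, in which each $J_l$
follows $a^l$, can be found in polynomial time.
\end{lemma}
\begin{proof}
Build a network with a node of supply 1 for each item, and, for each $l$, a
path through nodes $(l,1),\ldots,(l,n)$ to a common sink. Send $a^l_i$ units
from item $i$ to $(l,i)$. The arc leaving $(l,i)$ then carries $a^l[i]$
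units. By flow integrality we can find an integral flow in which every arc
carries its former amount rounded up or down. Put item $i$ into $J_l$ if it
sends its unit to $(l,i)$.
\end{proof}

Finally, suppose that the value of a bin is an arbitrary non-decreasing
function of its load, with values in $[0,1]$, that can be evaluated in
polynomial time. Round its values to multiples of $\frac1n$, down for
covering, and up to a positive multiple for packing. This changes the value
of any partition by at most 1. Every load is a multiple of $\frac1Q$, where
$Q$ is a common denominator of the sizes, so the steps of the rounded
function can be found by binary search. These steps are the types of an
instance of the load model.

\section{An optimal oblivious algorithm \sm}
\label{secobl}

The algorithm starts with a packing that has few bins. It replaces each bin
by a fractional packing of its items, which separates items of different
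sizes as far as a budget of $\frac43$ bins allows. The result is then rounded
for all the functions $f_k$ together. The rounding adds some bins, and these
may be expensive. To pay for them we use an idea from the AFPTAS of
\cite{EL}, and first pack the smallest items separately. Below, $C$ is the
absolute constant of Lemma~\ref{simul}.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\noindent{\bf Algorithm {\sc SplitMix} (\sm)}
\begin{enumerate}
\item Pack $I$ using Theorem~\ref{kk}, and let $m$ be the number of bins. Let
$E=\lceil C\sqrt m\log_2(m+1)\rceil$ and $h=3E+4$.
\item\label{line} Place the items as consecutive intervals on a line,
starting at 0, from the smallest to the largest. Let $S$ be the set of items
contained in $[0,h]$, and let $I'=I\setminus S$. For $b=1,\ldots,h$, pack the
items contained in $[b-1,b]$ into one bin. Pack each of the fewer than $h$
other items of $S$ alone.
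\item Delete $S$ from the packing of Step 1, and apply Lemma~\ref{local} to
every non-empty bin. The sum of the results is a fractional packing $x$ of
$I'$.
\item Pack $I'$ by applying Lemma~\ref{simul} to $x$.
\end{enumerate}
\end{minipage}}
\end{center}

All items of size zero belong to $S$, so the sizes in $I'$ are positive.

\begin{lemma}\label{local}
Let $B$ be a set of items of positive sizes with $s(B)\le1$. A fractional
packing $x$ of $B$ with the following properties can be found in polynomial
time:
$$f_1(x)\le\frac43,\qquad f_2(x)\le\frac{2-\ell(B)}3+U_2(B),\qquad
f_k(x)\le\frac43U_k(B)\ \mbox{ for all }k\ge3.$$
\end{lemma}
\begin{proof}
Let $j_i=\lfloor1/s_i\rfloor$. The {\it pure pattern} of $i$ consists of
$j_i$ copies of $i$. We have $\frac1{j_i}-s_i<\frac{s_i}{j_i}$, and $ks_i\le1$
holds exactly when $k\le j_i$.

We define the {\it core} $H$ of $B$. If $B$ has a large item or two medium
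items, then $H$ consists of its large and medium items. If $B$ has exactly
one medium item and no large item, its second largest item exceeds $\frac14$,
and its third largest item exceeds $\frac15$, then $H$ consists of these
three items. Otherwise $B$ has no core.

Suppose first that there is no core. Give the pure pattern of each item $i$
the weight $\frac1{j_i}$. We claim that
$\sum_{i\in B}(\frac1{j_i}-s_i)\le\frac13$. Without a medium item, this holds
since $j_i\ge3$ for all $i$. A medium item contributes at most $\frac16$. If
all other items have size at most $\frac14$, they contribute at most
$\frac14\cdot\frac23=\frac16$. Otherwise, the second item contributes at most
$\frac1{12}$. The remaining items then have size at most $\frac15$ each and
at most $\frac5{12}$ in total, so they contribute at most $\frac1{12}$. This
proves the claim, which gives $f_1(x)\le s(B)+\frac13$ and
$f_2(x)\le2s(B)+\frac23$, as required. For $k\ge3$, item $i$ costs 1 if
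$k>j_i$, and otherwise it costs
$\frac k{j_i}\le(1+\frac1{j_i})ks_i\le\frac43ks_i$.

Now suppose that there is a core. Let $T=B\setminus H$ and $r=s(T)<\frac12$.
All items of $T$ have size at most $\frac13$. A core with at least two items
has load above $\frac23$, so $r>\frac13$ is possible only when $H$ is a single
large item. If $r\le\frac13$, let $\lambda=1$ and $\mu=0$. Otherwise let
$\lambda=\frac1{3r}$ and $\mu=3\lambda(1-\lambda)$. In both cases,
$$\tfrac23\le\lambda\le1,\qquad \lambda r\le\tfrac13,\qquad
\lambda+\mu r=1,\qquad
\lambda+\mu=\tfrac43-\tfrac13(3\lambda-2)^2\le\tfrac43.$$
For $i\in T$, let $u_i=\lfloor r/s_i\rfloor\ge1$ and
$$\rho_i=1-\lambda s_ij_i-\mu s_iu_i=\lambda(1-j_is_i)+\mu(r-u_is_i).$$
Then $0\le\rho_i\le(\lambda+\mu)s_i<\lambda$. We use three kinds of patterns:
\begin{itemize}
\item the pure pattern of $i$, with weight $\lambda s_i$, for each $i\in T$;
\item $H$ together with $u_i$ copies of $i$, with weight $\mu s_i$, for each
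$i\in T$;
\item the sets $H\cup\{i\in T:\rho_i>\theta\}$ for $\theta\in[0,\lambda)$,
where the weight of a set is the length of the range of $\theta$ that gives
it.
\end{itemize}
All these patterns have load at most 1. Each item of $T$ appears with total
weight 1 by the definition of $\rho_i$, and $H$ appears with total weight
$\mu r+\lambda=1$. So this is a fractional packing, and
$f_1(x)=1+\lambda r\le\frac43$.

Let $k\ge3$. A pattern made of $H$ and $q$ other items costs at most
$|H|+\min\{q,k-1\}$. We can therefore charge $|H|$ to the core, at most 1 to
an item $i\in T$ with $k>j_i$, and at most
$$k\lambda s_i+(k-1)\mu s_i+\rho_i\le k(\lambda+\mu)s_i+\lambda s_i$$
to an item $i\in T$ with $k\le j_i$. If $r\le\frac13$, the last expression is
$(k+1)s_i\le\frac43ks_i$. Moreover $|H|\le\frac43U_k(H)$, since a core of
large and medium items has $U_k(H)=|H|$, and a core of three items has
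$U_k(H)\ge1+\frac34+\frac35>\frac94$. If $r>\frac13$, the terms $\lambda s_i$
add up to at most $\frac13$. We move them to the core, whose charge becomes
at most $\frac43=\frac43U_k(H)$. In both cases $f_k(x)\le\frac43U_k(B)$.

It remains to consider $k=2$, where $U_2(T)=2r$. If $|H|\ge2$, then
$f_2(x)=2+2r$. This suffices, because $U_2(H)\ge\frac43$ when $\ell(B)=0$,
and $U_2(H)\ge\frac53$ when $\ell(B)=1$. If $H$ is a single large item, let
$\rho=\max_{i\in T}\rho_i$ (or $\rho=0$ if $T$ is empty). We have
$f_2(x)=1+\mu r+\rho+2\lambda r$, and we need this to be at most
$\frac43+2r$. For $r\le\frac13$ this follows from $\rho\le\frac13$. For
$r>\frac13$, it is equivalent to
\begin{equation}\label{rho}
\rho_i\le\lambda+\frac2{3\lambda}-\frac43\qquad\mbox{for all }i\in T.
\end{equation}
If $s_i>\frac14$, then $j_i=3$, and
$\rho_i\le\frac\lambda4+\mu(r-\frac14)=1-\frac32\lambda+\frac34\lambda^2$.
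The right hand side of (\ref{rho}) exceeds this quantity by
$\frac{(3\lambda-2)^2(2-\lambda)}{12\lambda}\ge0$. If $s_i\le\frac14$, then
$1-j_is_i\le\frac15$ and $r-u_is_i\le\frac r2$, so
$\rho_i\le\frac\lambda5+\frac{1-\lambda}2$. Now (\ref{rho}) follows from
$\frac{13}{10}\lambda+\frac2{3\lambda}\ge2\sqrt{13/15}>\frac{11}6$.
\end{proof}

\begin{lemma}\label{simul}
There is an absolute constant $C>0$ with the following property. Given an
integer $m\ge1$ and a fractional packing $x$ of total weight at most $2m$, we
can find in polynomial time a packing $\mathcal A$ of the same items, such
that $f_k(\mathcal A)\le f_k(x)+kC\sqrt m\log_2(m+1)$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Let $w=\lceil\sqrt m\log_2(m+1)\rceil$. Sort the patterns by non-increasing
cardinality, and cut this list into $L\le\frac{2m}w+1$ consecutive groups of
weights $w_l\le w$, splitting the weight of a pattern where necessary. Let
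$a^l_i$ be the total weight with which item $i$ appears in group $l$, and
apply Lemma~\ref{split} to obtain sets $J_1,\ldots,J_L$.

We claim that $\lin(J_l)\le w_l+1$. Give the largest item of $J_l$ its own
bin. For every $i$, at most $a^l[i]$ of the remaining items are in $[i]$.
Hence they can be assigned fractionally, in sorted order, to places that
items of at least the same size occupy in the patterns of group $l$. This
proves the claim. By Theorem~\ref{kk}, we can pack $J_l$ into
$w_l+O(\log^2(m+1))$ bins.

Fix $k$, and let $\beta$ be the total weight of the patterns with more than
$k$ items. The groups that contain such a pattern have total weight at most
$\beta+w$, and for these groups we charge $k$ per bin. For every other group
$l$ we charge 1 per item. This is at most $1+\sum_ia^l_i$, and
$\sum_ia^l_i$ is the contribution of the group to $f_k(x)$. Altogether,
$$f_k(\mathcal A)\le f_k(x)+k\bigl(w+L\cdot O(\log^2(m+1))\bigr)+L,$$
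and the lemma follows from the choice of $w$.
\end{proof}

\begin{theorem}\label{oblivious}
Algorithm \sm\ runs in polynomial time, and for every valid function its cost
is at most $\frac43\opt+O(\sqrt{\opt}\,\log(\opt+1))$, where the hidden
constant does not depend on the function. Its asymptotic approximation ratio
is $\frac43$, which is the best possible for an oblivious algorithm.
\end{theorem}
\begin{proof}
We have $m\le\opt_1+O(\log^2(\opt_1+2))$, and $\opt_1\le\opt$ for every valid
function. By Lemmas~\ref{lower} and~\ref{reduce}, it suffices to show that
$f_k(\sm)\le\frac43\opt_k+O(h)$ for all $k$. The bins of $S$ cost at most
$(k+1)h$, so Lemma~\ref{simul} gives
\begin{equation}\label{total}
f_k(\sm)\le f_k(x)+kE+(k+1)h.
\end{equation}
For $k=1$ we use $f_1(x)\le\frac43m$. For $k=2$, note that
$\ell(I')\ge\ell(I)-2h$. By Lemmas~\ref{local} and~\ref{bounds},
$$f_2(x)\le\frac{2m-\ell(I')}3+U_2(I)\le\frac13\opt_2+\opt_2+O(h).$$

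Let $k\ge3$, and suppose that some item of $I'$ is smaller than $\frac1k$.
Then so are all items of $S$, and $s(S)\ge h-1$, which implies
$U_k(S)\ge k(h-1)$. By (\ref{total}) and Lemma~\ref{local},
$$f_k(\sm)\le\frac43U_k(I)-\frac43k(h-1)+kE+(k+1)h=\frac43U_k(I)+h
\le\frac43\opt_k+h,$$
where the equality uses $h=3E+4$.

Otherwise, all items of $I'$ have size at least $\frac1k$. For an integer
$b\ge1$, let $N_b$ be the number of items contained in $[0,b]$ in
Step~\ref{line}, and let $N_0=0$. No $b$ bins can hold more than $N_b$ items.
Thus, if an optimal packing for $f_k$ has $b$ bins with more than $k$ items,
then $\opt_k\ge kb+n-N_b$. Let $b'=\min\{b,h\}$. Charging $k$ for each of the
first $b'$ bins of Step~\ref{line}, and 1 for each item outside them, we get
$f_k(\sm)\le kb'+h+n-N_{b'}$. If $b>h$, then all but at most one of the items
counted by $N_b-N_h$ lie within $[h,b]$, so $N_b-N_h\le k(b-h)+1$. In either
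case, $f_k(\sm)\le\opt_k+h+1$.
\end{proof}

\section{A logarithmic additive error for covering and packing}
\label{secmain}

We now turn to the load model. We begin with the rounding tool, continue with
an outline of the algorithm, and then give the complete analysis.

\subsection{Rounding along three lists}

The following lemma is the argument of Bohus \cite{Boh}, adapted to
fractional weights and to a few exact constraints. It is important for us
that the error depends on the total weight, and not on the number of
coordinates. A {\it list} is an ordered subset of the coordinates.

\begin{lemma}\label{lists}
Let $y$ be a non-negative rational vector whose coordinates sum to $W$.
Suppose that we are given three lists and three rational linear functions. In
polynomial time we can find a vector $z\ge0$ with at most 12 non-integral
coordinates, on which the three functions have the same values as on $y$.
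Moreover, on every prefix of every list, the sums of $\lfloor z\rfloor$ and of
$\lceil z\rceil$ differ from the sum of $y$ by at most an integer
$D=O(\log(W+2))$.
\end{lemma}
\begin{proof}
By setting aside the integer parts, we may assume that all coordinates of $y$
are below 1. Cut each list into consecutive groups of weight in $[1,2)$,
except that the last group may be lighter. Move to a vertex of the polyhedron
of non-negative vectors that have the same group sums and the same function
values. This vertex has at most $3(W+1)+3$ non-zero coordinates. A prefix
consists of whole groups and a part of one more group, so its sum changes by
less than 2.

Now repeat the following round while the number $\varphi$ of non-integral
coordinates exceeds 12. Fix the integral coordinates, and restrict each other
coordinate to the interval between its floor and its ceiling. In each list,
cut the non-integral coordinates into consecutive groups of six, leaving at
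most five at the end. Move to a vertex of the polytope in which the group
sums and the function values are preserved. There are at most
$\frac\varphi2+3<\frac34\varphi$ equations, so fewer than $\frac34\varphi$
coordinates remain non-integral. A prefix contains at most five non-fixed
coordinates outside its whole groups, so its sum changes by at most 5.

There are $O(\log(W+2))$ rounds. Taking floors or ceilings at the end changes
any sum by at most 12. Each round multiplies the common denominator by a
determinant of polynomial encoding length, so the running time is polynomial.
\end{proof}

\subsection{An outline of the algorithm}

We solve the configuration linear program, and divide its bins into classes
in which the values are within a factor of 2. Each class receives its own
items and is rounded separately. In a class of total weight at most $M$, the
largest items, up to a total weight of about $15M^2$, are called big. The
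other items are treated as a divisible volume.

Each fractional bin becomes a cycle, with one arc for each big item and one
closing arc that records the type and the volume. We round the weights of the
arcs using Lemma~\ref{lists}. The numbers of arcs that start and that end
above any point then differ by $O(\log(M+1))$, so almost all arcs can be
joined into new bins. These bins need not appear in the fractional solution.
An arc that cannot be joined, or that receives no item, spoils only one bin.

Finally, we replace the volume by actual small items, which causes an error
of a constant number of small items per bin. Scaling the fractional solution
by $1\pm\frac1M$ in advance costs one bin, and it provides enough spare big
items (or spare places for them) to repair all these errors.

\begin{theorem}\label{main}
For both the covering version and the packing version of the load model,
there is a deterministic polynomial time algorithm that finds a feasible
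solution whose value is within $O(\log(\opt+2))$ of \opt. The hidden constant
is absolute, and the same bound holds for the additive integrality gap of the
configuration linear program.
\end{theorem}

\begin{corollary}\label{cover}
For classic bin covering, $\opt-O(\log(\opt+2))$ bins can be covered in
deterministic polynomial time.
\end{corollary}

\subsection{The details of the algorithm and its analysis}

{\bf The linear program.} There is a variable $x_{B,t}\ge0$ for each feasible
bin $(B,t)$. The {\it weight} of $x$ is $\sum x_{B,t}$, its {\it value} is
$\val(x)=\sum p_tx_{B,t}$, and its {\it coverage} is the vector $a$ with
$a_i=\sum_{(B,t):\,i\in B}x_{B,t}$. In the covering version we maximize the
value subject to $a_i\le1$ for all $i$. In the packing version we minimize it
subject to $a_i\ge1$ for all $i$.

The separation problem of the dual consists of one knapsack problem per
type. It is a minimum knapsack problem for covering, and a maximum knapsack
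problem for packing. Both have fully polynomial approximation schemes. The
standard methods \cite{KK,GK} therefore solve the linear program within a
relative error of $\frac1n$ in polynomial time, with polynomially many
positive variables. Since the optimum is at most $n$, the additive error is
at most 1. In the packing version we may assume that $a_i=1$ for all $i$, by
deleting surplus occurrences of items. This splits at most one variable per
item.

The main step is the following lemma.

\begin{lemma}\label{round}
Let $x$ be a non-negative vector on feasible bins, with weight $m>0$ and
coverage $a\in[0,1]^n$, that uses only types of value at most $p$. Let $J$ be
a set of items that follows $a$. We can find in polynomial time:
\begin{itemize}
\item[(i)] in the covering version, disjoint feasible bins made of items of
$J$, with total value at least $\val(x)-O(p\log(m+2))$;
\item[(ii)] in the packing version, a partition of $J$ into feasible bins,
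with total value at most $\val(x)+O(p\log(m+2))$.
\end{itemize}
\end{lemma}

We prove the lemma in five steps. The first three are common to both
versions.

\medskip
{\bf Big and small items.} Let $M=\lceil m\rceil$. Let $b$ be the smallest
index with $a[b]\ge15M^2$, or $b=n$ if there is no such index. The items of
$[b]$ are {\it big} and the others are {\it small}. Let $A=a[b]$. Then
$A\le15M^2+1$, and if small items exist, then $A\ge15M^2$. Let
$V=\sum_{i>b}a_is_i$. Since $J$ follows $a$, for every $i>b$ we have
\begin{equation}\label{small}
\bigl|\,|J\cap\{b+1,\ldots,i\}|-(a_{b+1}+\cdots+a_i)\,\bigr|<2.
\end{equation}
Let $\gamma=1-\frac1M$ in the covering version, and $\gamma=1+\frac1M$ in the
packing version. As $\val(x)\le pM$, multiplying $x$ by $\gamma$ changes its
value by at most $p$.

\medskip
{\bf Constructing and rounding the arcs.} Consider a bin $(B,t)$ with
$x_{B,t}>0$, and let $i_1,\ldots,i_q$ be its big items. Let $u_0=0$ and
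$u_r=s_{i_1}+\cdots+s_{i_r}$. For $r=1,\ldots,q$, create an {\it item arc}
with {\it start} $u_{r-1}$, {\it end} $u_r$ and {\it label} $i_r$. Its {\it
length} is $s_{i_r}$. Create also a {\it closing arc} with start $u_q$, end
0, type $t$, value $p_t$ and {\it volume} $s(B)-u_q$. Give each of these arcs
the weight $\gamma x_{B,t}$.

The arcs of a bin form a cycle. So for every number $\tau$, the arcs that
start at $\tau$ have the same total weight as the arcs that end at $\tau$.
The item arcs with label $i$ have total weight $\gamma a_i$. The closing arcs
have total weight $\gamma m$, weighted total value $\gamma\,\val(x)$, and
weighted total volume $\gamma V$. The weight of all arcs is
$\gamma(A+m)=O(M^2)$.

Apply Lemma~\ref{lists} to the weights of the arcs. The three functions are
the total weight, value and volume of the closing arcs. The first list
contains all arcs sorted by start, and the second contains all arcs sorted by
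end. Both orders are non-increasing for covering and non-decreasing for
packing. The third list contains the item arcs sorted by non-decreasing
label. We obtain a vector $z$ and a bound $D=O(\log(m+2))$. Take
$\lfloor z_e\rfloor$ copies of each arc $e$ in the covering version, and
$\lceil z_e\rceil$ copies in the packing version. From now on, an arc means
one of these copies.

\medskip
{\bf Joining the arcs.} For $r\ge1$, define the {\it predecessor} of the
$(r+2D)$-th arc of the first list to be the $r$-th arc of the second list.
The former arc is the {\it successor} of the latter. Distinct arcs have
distinct predecessors. At most $2D$ arcs have no predecessor, and at most
$2D$ have no successor. If $e'$ is the predecessor of $e$, then
\begin{equation}\label{pred}
\mathrm{end}(e')\ge\mathrm{start}(e)\ \mbox{ for covering},\qquad
\mathrm{end}(e')\le\mathrm{start}(e)\ \mbox{ for packing}.
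\end{equation}
To see this for covering, let $e$ be the $(r+2D)$-th arc of the first list,
and let $\tau$ be its start. At least $r+2D$ arcs start at or above $\tau$.
Before the rounding, the weight of such arcs was therefore at least $r+D$,
and so was the weight of the arcs that end at or above $\tau$. After the
rounding, at least $r$ arcs end at or above $\tau$, which proves
(\ref{pred}). For packing, replace ``above'' by ``below''.

Starting from a closing arc, follow predecessors until a closing arc is
reached or there is no predecessor. The item arcs met on the way form the
{\it chain} of the initial closing arc. Since the predecessor map is
injective, the walk terminates, and the chains of distinct closing arcs are
disjoint. A chain is {\it complete} if the walk stopped by reaching a closing
arc.

\medskip
{\bf Completing the solution in the covering version.} There are at most $M$
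closing arcs. Their total value is at least $\val(x)-13p$, and their total
volume is at most $V$. At most $2D$ chains are incomplete. Every closing arc
ends at 0, so adding up (\ref{pred}) along a complete chain shows that its
total length is at least the start of its closing arc.

We first assign big items. Skip the first $D+1$ arcs of the third list, and
give the $r$-th remaining arc the $r$-th item of $J$, in the order of
indices. If this arc has label $i$, then $r+D+1\le\gamma a[i]+D$, and hence
$$r\le\gamma a[i]-1<|J\cap[i]|.$$
The assigned item thus belongs to $[i]$, and its size is at least the length
of the arc. Discard every closing arc whose chain is incomplete or contains a
skipped arc. At most $3D+1$ closing arcs are discarded. For each of the
others, open a bin of its type that contains the items assigned to its chain.

The start and the volume of a closing arc of type $t$ add up to at least
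$d_t$. So it remains to add to each bin items whose total size is at least
its volume. If $b=n$, all volumes are zero. Otherwise, let $\sigma=s_{b+1}$.
By (\ref{small}) and summation by parts, the small items of $J$ have total
size at least $V-2\sigma$. Place them consecutively on a line, starting at 0.
Give the bins disjoint half-open subintervals of $[0,V)$ whose lengths are
their volumes, and give each bin the items whose left endpoints lie in its
interval. These items cover the whole interval, except possibly for a part of
one earlier item, and a part of length at most $2\sigma$ beyond the last
item. Each bin therefore lacks at most $3\sigma$.

The set $J$ has more than $A-1$ big items, and at most $\gamma A$ of them
were assigned to arcs. More than $\frac AM-1\ge3M$ big items are still
unused, and each has size at least $\sigma$. Adding three of them to every
bin makes all bins feasible. The total value is at least
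$\val(x)-(3D+14)p$, which proves part (i).

\medskip
{\bf Completing the solution in the packing version.} There are at most
$M+13$ closing arcs. Their total value is at most $\val(x)+13p$, and their
total volume is at least $V$. Open a bin of the corresponding type for each
of them. By (\ref{pred}), the arcs of a chain span non-overlapping intervals
between 0 and the start of its closing arc. The bin thus has room for the
lengths of these arcs together with its volume.

Some item arcs may belong to no chain. The successor of an item arc has a
strictly larger start, so following successors from an item arc leads either
to a closing arc or to an item arc without a successor. For each item arc $e$
without a successor, open one more bin, for $e$ and the item arcs that lead
to it in this way. Their total length is at most the end of $e$, so they fit
into the type of the bin from which $e$ was created. This adds at most $2D$
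bins. Now every item arc has a place of its length in some bin.

Set aside the two largest small items of $J$ (or all of them, if there are
fewer). By (\ref{small}), for every $i>b$, at most $a_{b+1}+\cdots+a_i$ of the
remaining small items have an index of at most $i$. Their total size is
therefore at most $V$. Place them consecutively on a line, and cut the line
into consecutive intervals whose lengths are the volumes of the closing arcs.
An item contained in one interval goes into the corresponding bin, and an
item that is cut is set aside. In total, at most $M+14\le15M$ small items are
set aside.

List the big items of $J$ in the order of indices, followed by the items that
were set aside. Pack each of the first $D+1$ items of this list alone. Such
an item has positive coverage, so it fits into a type of value at most $p$.
Put the $r$-th remaining item into the place of the $r$-th arc of the third
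list. We check that this arc exists and is long enough. If the item is a big
item $i$, then $r+D+1=|J\cap[i]|<a[i]+1$. Thus $r<\gamma a[i]-D$, and at
least $r$ arcs have labels in $[i]$. If the item is small, then $A\ge15M^2$
and $r+D+1<A+1+15M\le\gamma A+1$. Thus $r<\gamma A-D$, so there are at least
$r$ item arcs, and each of them is at least as long as any small item.

All items of $J$ are now packed, with a total value of at most
$\val(x)+(3D+14)p$. This proves part (ii), and completes the proof of
Lemma~\ref{round}.

\medskip
{\bf Combining the classes.} Let $x$ be the solution computed for the linear
program, and let $X=\val(x)$. For $j\ge0$, let $x^j$ be the restriction of
$x$ to the types with values in $(2^{-j-1},2^{-j}]$. The weight of $x^j$ is
at most $2^{j+1}X$. Apply Lemma~\ref{split} to the coverage vectors of the
non-zero classes. In the covering version we add one more vector for the
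unused fractions of the items. Then apply Lemma~\ref{round} to each class and
the set of items that it received, with $p=2^{-j}$. These sets are disjoint,
and in the packing version they form a partition of $I$. So the union of the
results is a feasible solution, and the total loss with respect to $X$ is at
most
$$\sum_{j\ge0}2^{-j}\cdot O\bigl(\log(2^{j+1}X+2)\bigr)=O(\log(X+2)).$$
The value $X$ is within 1 of the optimum of the linear program, which is a
relaxation of the problem. For packing, $X\le\opt+1$. For covering, the
solution just found shows that $\opt\ge X-O(\log(X+2))$, so $X=O(\opt+1)$. In
both cases the loss is $O(\log(\opt+2))$, and Theorem~\ref{main} follows.

\medskip
{\bf The error cannot be constant.} Doron-Arad \cite{DA} proved the following
for an absolute constant $\alpha>0$. Given $3N$ items with sizes in
$(\frac14,\frac5{12})$, it is NP-hard to distinguish between the case that
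they fit into $N$ unit bins, and the case that they need more than
$N+\alpha\log^*N$ bins. Replace every size $s$ by $\frac23-s$. Three new
items cover a bin exactly when the three original items fit into one, so in
the first case $N$ bins can be covered. Conversely, suppose that $N-c$ bins
are covered. Each has at least three items, so at least $N-4c$ of them have
exactly three. Packing these triples, and the other original items in pairs,
uses at most $N+2c$ bins. Hence, unless $P=NP$, the error in
Corollary~\ref{cover} cannot be reduced to $o(\log^*\opt)$. We do not
determine its exact order.

\end{document}
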